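\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\proc}[1]{\textnormal{\scshape#1}}
\newcommand{\sort}{\mathrm{sort}}
\newcommand{\MSF}{\mathrm{MSF}}

\title{Using Short Names to Find Connected Components\\
(Deterministically, in External Memory)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study connected components and minimum spanning forests in external
memory, for graphs with $V$ vertices and $E$ edges. Randomized
algorithms have met the sorting bound since 1995, while deterministic
algorithms have been a factor of $\lg\lg B$ away from it on sparse
graphs since 1999. We compute connected components deterministically
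in $O(\sort(E))$ I/Os whenever sorting takes at least $\lg^* B$ passes
or $E/V \ge \lg^* B$. For all other parameters we lose at most an
inverse-Ackermann factor. The inverse-Ackermann bound also holds for
minimum spanning forests.

We take from the dictionary of Iacono and P\u{a}tra\c{s}cu the idea of
cutting keys into pieces and paying only for the bits that move. Here
the keys are vertex names, and the idea lets us run a growing number
of contraction steps for the price of one sort.
\end{abstract}

\section{Introduction}

\paragraph{The case for the sorting bound.}
In the connectivity problem, we receive an undirected graph as a list
of $E$ edges on $V$ vertices, and must label each vertex with its
component. In the weighted version, we must find a minimum spanning
forest (MSF).

We work in the external memory model \cite{AV88}. The machine has a
cache of $M$ words, one I/O transfers a block of $B$ words, and only
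I/Os are counted. Merge sort handles the edge list in $p$ passes and
$O(\sort(E))$ I/Os, where
\[ p = \big\lceil \log_{M/B} (E/B) \big\rceil, \qquad
   \sort(E) = p \cdot E/B. \]
This is the natural target for graph problems, since a sort is the
standard way to send one message along every edge.

Chiang et al.~\cite{CGG95} reached the target with a randomized
algorithm, based on the edge sampling of Karger, Klein and Tarjan
\cite{KKT95}. Whether a deterministic algorithm can reach it is one of
the oldest questions about graphs in external memory. The benchmark is
due to Munagala and Ranade for connectivity, and to Arge, Brodal and
Toma for MSF:

\begin{theorem}[\cite{MR99,ABT04}]\label{thm:old}
Connected components and minimum spanning forests can be computed
deterministically in $O(\sort(E)\cdot\max\{1,\lg\lg(VB/E)\})$ I/Os.
\end{theorem}

Bhushan and Gopalan \cite{BG15} refined the overhead to
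$\lg\log_{E/V}B$. This is constant when $E/V\ge B^\eps$, but it is
still $\Theta(\lg\lg B)$ on sparse graphs. We know of no later
improvement. Other problems inherit the overhead. For instance,
batched union-find costs one sort plus one MSF computation
\cite{AAY10}.

Throughout, a word has $\Theta(\lg E)$ bits and can hold a vertex name
or a weight. Input graphs have no loops or isolated vertices, so
$V\le 2E$. We assume $cB\le M\le E$ for a large enough constant $c$.

\paragraph{The relabeling barrier.}
The deterministic algorithms grow clusters of vertices in phases.
After a phase, they write the new cluster names on both ends of every
edge, to learn which edges still leave their cluster. The number of
clusters drops quickly, but the number of edges need not drop, so each
phase costs a full sort. Any algorithm that moves whole names to all
edges $\omega(1)$ times misses the target.

Iacono and P\u{a}tra\c{s}cu \cite{IP12} overcame a similar obstacle for
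dictionaries. Their structure handles each key in many substructures,
but each substructure sees only a piece of the hashed key. Pieces are
packed into blocks, so the cost depends on their total length rather
than their number.

We treat cluster names in the same way. An edge only needs to know
whether two names differ, and one digit in which they differ proves
it. Moving a digit costs a small fraction of a sort. The difficulty is
that we cannot hash: distinct names may agree on every digit we have
tried, and names change when clusters merge. We arrange the merges so
that, once neighboring clusters agree on a digit, that digit never has
to be examined again.

To state the result, let $A_0(x)=2x$, and let $A_k(x)$ be the result
of applying $A_{k-1}$ to $1$ a total of $x$ times. Thus $A_1(x)=2^x$,
and $A_2(x)$ is a tower of $x$ twos. For $x>0$, define the inverse
Ackermann function
\[ \alpha(x,B)=\min\{k\ge 1 : A_k(\lceil x\rceil+2)\ge B\}, \qquad
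   \alpha(B)=\alpha(1,B). \]

\begin{theorem}\label{thm:cc}
Connected components and a spanning forest can be computed
deterministically in
\[ O\big(\sort(E)\cdot\alpha(\max\{E/V,\,p\},\,B)\big) \quad
   \text{I/Os.} \]
\end{theorem}

\begin{figure}
\centering
\begin{tabular}{l|c|c|c|c|}
 & $E/V\ge B^\eps$ & $E/V=\lg^*B$ & $E=O(V)$ & $E=O(V)$\\
 & & & $p\ge\lg^*B$ & $p=O(1)$\\ \hline
Previous (both problems) & $O(1)$ & $O(\lg\lg B)$ & $O(\lg\lg B)$
   & $O(\lg\lg B)$\\
Connectivity (Theorem~\ref{thm:cc}) & $O(1)$ & $O(1)$ & $O(1)$
   & $O(\alpha(B))$\\
MSF (Theorem~\ref{thm:msf}) & $O(1)$ & $O(1)$ & $O(\alpha(B))$
   & $O(\alpha(B))$
\end{tabular}
\caption{Deterministic I/O bounds, divided by $\sort(E)$.}
\label{fig:bounds}
\end{figure}

The bound is $O(\sort(E))$ as soon as $p\ge\lg^*B$ (see
Figure~\ref{fig:bounds}). Thus, on every machine, all graphs with
$E\ge M^{\lg^*B}$ are handled within an absolute constant of the
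sorting bound. The same holds with $\lg^*$ replaced by the inverse of
any fixed $A_k$.

We do not reach the target for all parameters. If $E/V$ and $p$ are
both constant, as for a sparse graph and a polynomial-size tall cache,
we reduce the overhead from $\lg\lg B$ to $\alpha(B)$ but do not remove
it. We also claim no lower bound. Indeed, Li, Li and Liu \cite{LLL26}
recently showed that, for some parameters, integers can be sorted
below the comparison bound.

\paragraph{Minimum spanning forests.}
Short names let us shrink the vertex set by a factor of about
$p^{1/4}$. We finish with a second algorithm, which needs very little
density and also handles weights:

\begin{theorem}\label{thm:msf}
A minimum spanning forest can be computed deterministically in
$O(\sort(E)\cdot\alpha(E/V,B))$ I/Os.
\end{theorem}

This algorithm does not cut names, and it only compares weights. Its
core is a deterministic substitute for the sampling lemma of
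\cite{KKT95}. We split the edges into batches according to their
positions in the sorted adjacency lists. We then show that, for almost
every edge, the earlier batches predict the cluster size at which the
edge will matter.

Inverse-Ackermann bounds are known in other models: Tarjan's for
union-find \cite{Tar75}, Cole and Vishkin's for parallel connectivity
\cite{CV91}, and Chazelle's for MSF \cite{Cha00}. Those algorithms
rely on random access, and to our knowledge have not been made
I/O-efficient. We do reuse several known devices. Growing trees up to
a size cap goes back to Fredman and Tarjan \cite{FT87}, and our capped
forests resemble the $k$-Min forests of Pettie and Ramachandran
\cite{PR02}. Merging clusters by local messages follows Gallager,
Humblet and Spira \cite{GHS83}. Rozho\v{n} and Ghaffari \cite{RG20}
process cluster names bit by bit to obtain network decompositions.

\section{Connectivity}

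The algorithm has three layers. Section~\ref{sec:router} describes the
\emph{router}, which delivers short messages along the edges of the
graph. It charges sorting cost only for the bits sent, plus a constant
number of scans per round. Section~\ref{sec:digits} runs a protocol on
top of the router, which finds large clusters while sending only
$O(1)$ words per edge in total. Section~\ref{sec:together} contracts
these clusters and hands the result to the MSF algorithm. We begin
with the tools that the layers share.

\subsection{Preliminary tools}\label{sec:tools}

Given a forest on $n$ vertices, one can deterministically root its
trees, label its components and compute subtree sums at the cost of
$O(1)$ sorts of $O(n)$ items \cite{CGG95,Arg03}. For a graph $H$ and a
forest $F\subseteq H$, let $H/F$ be the graph obtained by contracting
$F$ and deleting loops and isolated vertices. Parallel edges are
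allowed. We can build $H/F$ by labeling the components of $F$ and
sorting the edges a constant number of times.

In Appendix~\ref{app:msf} we prove the following.

\begin{lemma}\label{lem:dense}
Let $D\ge1$ and $0<x\le(2D)^4$. The MSF of a graph with at most $E$
edges and at most $2E/D$ vertices can be computed deterministically in
$O(\sort(E)\cdot\alpha(x,B))$ I/Os.
\end{lemma}

Theorem~\ref{thm:msf} is the case $D=\max\{1,E/V\}$ and $x=E/V$.

\subsection{Routers}\label{sec:router}

Each edge has two \emph{ports}, one at each endpoint. Number the $2E$
ports from $0$, so that those of a vertex are consecutive. Let $\pi$
be the permutation that exchanges the two ports of each edge. It can
be computed by $O(1)$ sorts.

\paragraph{Operations.}
Fix a message length $\ell=O(\lg E)$. A \emph{stream} is a bit string
with one entry per port, in port order, packed into blocks. An entry
is either the bit $0$, or the bit $1$ followed by an $\ell$-bit
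message. The operation \proc{Deliver} takes a stream and moves the
entry of each port $i$ to position $\pi(i)$.

\begin{lemma}\label{lem:router}
After $O(\sort(E))$ I/Os of preprocessing, \proc{Deliver} processes any
stream with $z$ messages in
$O\big(\frac EB+\frac{p\,z\,\ell}{B\lg E}\big)$ I/Os.
\end{lemma}

A message cannot afford to carry its destination, which takes a whole
word. Since $\pi$ never changes, we store the destinations once, cut
into pieces. Each pass of a sort then reads only the piece it needs.

\paragraph{The construction.}
Let $f=\Theta(M/B)$ be a power of two such that $f+O(1)$ blocks fit in
cache. Sort the ports by $\lfloor\pi(i)/B\rfloor$ using stable radix
sort in base $f$, least significant digit first. This takes $O(p)$
passes. For each pass, record its \emph{itinerary}: the packed sequence
of the $\lg f$-bit digits that the pass examined, in the order it
examined them. After the last pass, record the sequence of offsets
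$\pi(i)\bmod B$. The cost so far is $O(\sort(E))$.

\proc{Deliver} replays this sort. A pass reads the current stream
together with its itinerary, appends each entry to one of $f$ output
streams, and concatenates the outputs. After the last pass, each group
of $B$ consecutive entries is correct up to internal order. A group
fits in cache, and the recorded offsets put it in order.

\paragraph{Delivery cost.}
The itineraries and offsets take $O(p\lg f+\lg B)=O(\lg E)$ bits per
port, so reading them costs $O(E/B)$. The stream has $2E+z\ell$ bits
and is read and written $O(p)$ times. Since $p=O(\lg E)$, this costs
$O(\frac EB+\frac{pz\ell}{B\lg E})$, apart from partly filled blocks.

There are $O(pM/B)$ partly filled blocks. For $p\le2$ this is $O(E/B)$
because $M\le E$. For $p\ge3$ we have
$pM/B\le3(M/B)^{p-1}\le3E/B$. This proves Lemma~\ref{lem:router}.

\subsection{Growing clusters one digit at a time}\label{sec:digits}

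Let $s=\lfloor p^{1/4}\rfloor$. This section proves:

\begin{lemma}\label{lem:clusters}
In $O(\sort(E))$ I/Os we can find a forest $T$ on all vertices of the
input graph, each tree of which has at least $s$ vertices or spans a
connected component.
\end{lemma}

The lemma is trivial for $s=1$, so assume $s\ge2$. Cut every vertex
name into $K=s^2$ \emph{digits} of $\Theta(\frac{\lg E}{K})$ bits. Note
that $K=O(\sqrt{\lg E})$. Hence a message of
$\ell=\Theta(\frac{\lg E}{K})$ bits can hold a digit, a number up to
$s$, and a constant-size tag.

We describe a protocol that runs in synchronous rounds and keeps
$O(1)$ words of state per vertex and per port. The local rules only
take sums and minima over the ports of a vertex, select ports, and
copy values. So one round can be simulated by $O(1)$ scans and one call
to \proc{Deliver}.

\paragraph{Invariants.}
The protocol maintains a forest, whose trees are the \emph{clusters}.
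A cluster is \emph{live} if it has fewer than $s$ vertices, and
\emph{frozen} otherwise; the same words apply to its vertices. Frozen
clusters never change. Each live cluster has one \emph{leader}.
Initially, every vertex is the leader of its own cluster.

There are $K$ \emph{stages}, each with $s$ \emph{iterations}. In stage
$j$, the \emph{value} of a live cluster, and of each vertex in it, is
the $j$-th digit of its leader's name. A \emph{conflict} is an edge
between two live vertices with different values.

\begin{invariant}\label{inv}
Before and after each iteration of stage $j$:
\begin{enumerate}
\item Each live vertex knows its value, its tree edges, and whether it
  is a leader. For each neighbor, it knows whether the neighbor is
  live, and if so its value.
\item If an edge joins two live vertices, the names of their leaders
  agree in the first $j-1$ digits.
\end{enumerate}
\end{invariant}

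\subsubsection{Implementation of a stage}

To open stage $j$, the leader of each live cluster floods its $j$-th
digit along the tree edges. Each live vertex then announces its value
on all its ports.

Next we run the $s$ iterations. Each step below gets a fixed window of
$O(s)$ rounds. All vertices start an iteration asleep, and sleeping
vertices send nothing.

\begin{enumerate}
\item \emph{Wake.} A live vertex that has a live neighbor of smaller
  value wakes up, and wakes its cluster by flooding.

\item \emph{Hook.} The leader of each cluster woken in step~1 sends a
  token around its tree in depth-first order, and resigns. The token
  stops at the first vertex that has a live neighbor of smaller value.
  This vertex selects one edge to such a neighbor as the cluster's
  \emph{hook}. It notifies the neighbor, which wakes its own cluster.
  At the end of the window, all hooks become tree edges.

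\item \emph{Count.} For $s$ rounds, each awake vertex sends
  $\min\{s,1+\sigma\}$ on each of its tree edges. Here $\sigma$ is the
  sum of the numbers it received in the previous round on its
  \emph{other} tree edges (initially $0$). Afterwards, the vertex
  freezes if one plus the sum of the last numbers received is at least
  $s$.

\item \emph{Announce.} In each new cluster that is live, the leader
  floods its value. Each awake vertex then reports on all its ports
  either its value or the fact that it is frozen.
\end{enumerate}

Each cluster selects at most one hook, and hooks lead to strictly
smaller values. So the hooks create no cycle, and each new cluster
contains exactly one old cluster that did not hook. The leader of that
old cluster is the only one that has not resigned.

The awake vertices are exactly those of the new clusters. By induction
on $i$, the number sent from $u$ to $v$ in round $i$ of step~3 is the
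number of vertices on $u$'s side of the tree edge $uv$ within tree
distance $i-1$ of $u$, capped at $s$. A vertex therefore freezes if and
only if at least $s$ vertices lie within tree distance $s$ of it. This
happens if and only if its cluster has at least $s$ vertices. Thus the
first part of Invariant~\ref{inv} is maintained.

\subsubsection{Analysis of the protocol}

\paragraph{Conflicts.}
We claim that a stage ends with no conflict.

First observe that a conflict present after iteration $i$ has an
endpoint in a cluster formed in iteration $i$. Otherwise both of its
clusters are unchanged, so the conflict was present before the
iteration. But then the cluster of larger value would have hooked.

It follows by induction that a cluster formed in iteration $i$ has at
least $i+1$ vertices. This is clear for $i=1$. For $i>1$, the cluster
contains a hook, which was a conflict after iteration $i-1$. So it
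properly contains a cluster formed in iteration $i-1$.

In particular, clusters formed in iteration $s$ are frozen, and cannot
contain an endpoint of a conflict. The claim follows from the
observation.

\paragraph{Agreement.}
We now prove the second part of Invariant~\ref{inv}. It is vacuous in
stage $1$. Suppose it holds before an iteration of stage $j$. A new
cluster consists of live clusters connected by hooks, so the names of
their leaders share the first $j-1$ digits. The new leader is one of
them. Thus no live vertex sees a change in the first $j-1$ digits of
its leader's name, and the property is preserved.

At the end of the stage there is no conflict, which extends the
agreement to digit $j$.

After stage $K$, adjacent live vertices have the same leader. Hence
every edge that leaves a live cluster enters a frozen one. Label the
clusters as in Section~\ref{sec:tools}, and add one outgoing edge for
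each live cluster that has any. The result is a forest $T$, and each of
its trees contains a frozen cluster or spans a component.

\paragraph{I/O cost.}
There are $Ks$ iterations, so the protocol has $O(Ks^2)=O(p)$ rounds.
Opening a stage takes $O(E)$ messages, for $O(KE)$ over all stages.

In an iteration, a vertex $v$ sends $O(s\deg(v))$ messages if it is
awake, and none otherwise. Whenever $v$ is awake, its cluster is live
and then grows. This happens fewer than $s$ times \emph{over all stages
together}. So the iterations send $O(s^2E)=O(KE)$ messages.

By Lemma~\ref{lem:router}, the total cost is
\[ O\Big(\sort(E)+p\cdot\frac EB+\frac{p\cdot KE\cdot\ell}{B\lg E}\Big)
   =O(\sort(E)), \]
because $K\ell=O(\lg E)$. As in \cite{IP12}, the number of pieces
cancels against their length. With whole names, the same messages would
cost $K$ sorts. This proves Lemma~\ref{lem:clusters}.

\subsection{Assembling the Algorithm}\label{sec:together}

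Let $G$ be the input graph. Compute the forest $T$ of
Lemma~\ref{lem:clusters} and form $G/T$. This graph has at most
$V/s\le2E/D$ vertices, where $D=\max\{s,E/V\}$.

Let $x=\max\{p,E/V\}$. Since $p<(s+1)^4\le(2s)^4$, we have
$x\le(2D)^4$. Apply Lemma~\ref{lem:dense} to $G/T$ with arbitrary
weights. Its output, together with $T$, is a spanning forest of $G$,
whose components we label as in Section~\ref{sec:tools}. The total cost
is $O(\sort(E)\cdot\alpha(x,B))$, which proves Theorem~\ref{thm:cc}.

\appendix

\section{Minimum Spanning Forests}\label{app:msf}

We now prove Lemma~\ref{lem:dense}. Replace the weights $w(e)$ by
distinct ranks. The MSF is then unique, and an edge can be recognized
by its weight after contractions. Subgraphs keep the whole vertex set.
We write $H_{<t}$ for the subgraph of $H$ formed by the edges lighter
than $t$. In this appendix, $s$ is an arbitrary positive integer.

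An edge $e$, not necessarily in $H$, is \emph{$s$-early for $H$} if one
of its endpoints lies in a component of $H_{<w(e)}$ with fewer than $s$
vertices. The \emph{capped forest} $F_s(H)$ consists of the edges of
$\MSF(H)$ that are $s$-early for $H$. An early edge stays early if $s$
grows or if edges are removed from $H$. In particular,
$\emptyset=F_1(H)\subseteq F_2(H)\subseteq\cdots$.

For $s\ge2$, add the edges of $H$ in order of weight. The
\emph{threshold} $\tau_s(v,H)$ is the weight at which the component of
$v$ first has at least $s$ vertices, or $\infty$ if it never does. An
edge $e$ is $s$-early for $H$ exactly when $w(e)\le\tau_s(v,H)$ for one
of its endpoints $v$.

\begin{lemma}\label{lem:capped}
Let $H$ have $n$ vertices and let $F=F_s(H)$. Call a component
\emph{small} if it has fewer than $s$ vertices.
\begin{enumerate}
\item[(a)] For every $t\le\infty$, each small component of $H_{<t}$ is
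  a component of $F_{<t}$. Every other vertex lies in a component of
  $F_{<t}$ that is not small.
\item[(b)] If $H'\subseteq H$, then $F\cap H'\subseteq F_s(H')$.
\item[(c)] If $F\subseteq H'\subseteq H$, then $F_s(H')=F$. For
  $s\ge2$, also $\tau_s(\cdot,H')=\tau_s(\cdot,H)$.
\item[(d)] $H/F$ has at most $n/s$ vertices. For every integer $q\ge1$,
  \[ F_{sq}(H)\subseteq F\cup F_q(H/F)\subseteq\MSF(H). \]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Add the edges in order of weight and use induction. Only an edge
between two different components matters, and it belongs to $F$ exactly
when at least one of them is small. If both are small, $F$ spans their
union. If exactly one is small, it becomes attached to a component of
$F$ that is not small. If neither is small, there is nothing to check.

(b) An edge of $\MSF(H)$ that lies in $H'$ belongs to $\MSF(H')$, and
an early edge stays early.

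(c) By (a), the graphs $H_{<t}$ and $H'_{<t}$ have the same small
components for every $t$. So $H$ and $H'$ have the same thresholds and
the same early edges. By (b), $F\subseteq F_s(H')$. Conversely, let
$e\in H'$ be early but not in $\MSF(H)$. Its endpoints lie in one small
component of $H_{<w(e)}$. This is also a component of $H'_{<w(e)}$, so
$e\notin\MSF(H')$.

(d) By (a) with $t=\infty$, a small tree of $F$ spans a component of
$H$, so it disappears in $H/F$. This bounds the number of vertices. The
second inclusion holds because $\MSF(H)=F\cup\MSF(H/F)$.

For the first inclusion, take $e\in F_{sq}(H)\setminus F$, and let
$t=w(e)$. Some endpoint $u$ of $e$ lies in a component $C$ of $H_{<t}$
with $s\le|C|<sq$. Call a component of $F_{<t}$ a \emph{core} if it is
not small. Add the remaining edges of $F$ in order of weight. By (a),
each has a small component on one side when it is added. Hence every
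tree of $F$ contains at most one core.

By (a), the vertex $u$ lies in a core, and this core is contained in
$C$. Now consider an edge of $H/F$ lighter than $t$. It does not lie in
a small component of $H_{<t}$, or it would have become a loop. So its
endpoints lie in two cores within the same component of $H_{<t}$.

It follows that every tree reachable from the tree of $u$ in
$(H/F)_{<t}$ has its core inside $C$. There are at most $|C|/s<q$ such
trees. Thus $e$ is $q$-early for $H/F$, and it belongs to $\MSF(H/F)$.
\end{proof}

When the graph is already a forest, these objects are easy to compute.

\begin{lemma}\label{lem:prune}
Given a forest $T$ on $n$ vertices and $s\ge2$, we can compute $F_s(T)$
and $\tau_s(\cdot,T)$ at the cost of $O(1)$ sorts of $O(n)$ items.
\end{lemma}

\begin{proof}
Agarwal, Arge and Yi \cite{AAY10} process an offline sequence of $N$
unions and finds deterministically in $O(\sort(N))$ I/Os, provided that
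every union joins two different sets. Perform a union for each edge of
$T$ in order of weight. Find the representatives of both sets just
before the union, and that of the merged set just after it.

Sorting the answers by representative and time links each union to the
unions that created its two sets. This gives the merge forest, whose
leaves are the vertices of $T$ and whose internal nodes are its edges.
Count the leaves below each node. The forest $F_s(T)$ consists of the
nodes that have a child with fewer than $s$ leaves.

Finally, delete all nodes with at least $s$ leaves and label the
remaining trees. The threshold of a leaf is the weight of the deleted
parent of its tree, or $\infty$ if there is none.
\end{proof}

We measure cost in \emph{units} of $p/B$ I/Os. Sorting $z=O(E)$ items
costs $O(z+B)$ units, and $E$ units equal $\sort(E)$. The main statement
of this appendix is:

\begin{lemma}\label{lem:main}
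There are numbers $\beta_k=O(k)$ and $k\le\gamma_k\le2^{O(k^2)}$ with
the following property. Let $k,y\ge1$ be integers. Let $G$ have $n$
vertices and $m\le E$ edges, with $\gamma_ky^3n=O(E)$. For
$s=A_k(y)^3$, the forest $F_s(G)$ can be computed in
$\beta_km+\gamma_ky^3n+O(B)$ units.
\end{lemma}

We first derive Lemma~\ref{lem:dense} from it. We repeatedly contract
MSF edges, and maintain an integer $z\ge1$ such that the current number
of vertices satisfies $nz^3\le2E$. Initially
$z=\lfloor D^{1/3}\rfloor$.

In one \emph{boosting round}, we apply Lemma~\ref{lem:main} with $k=1$
and $y=z$, and contract the result. This costs $O(E)$ units. By
Lemma~\ref{lem:capped}(d), it divides $n$ by at least $8^z$, so we may
replace $z$ by $z2^z$.

Now let $k=\alpha(x,B)$ and $y=\lceil x\rceil+2$. Since $x\le(2D)^4$,
the value $y$ is at most a fixed polynomial in the initial $z$. So
$O(1)$ rounds give $z\ge y$. After $i$ rounds we have $z\ge2^i$, and
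the next round multiplies $z$ by at least $2^{2^i}$. Hence $O(k)$
rounds give $z\ge\gamma_ky$.

At this point, Lemma~\ref{lem:main} with parameters $k$ and $y$ costs
$O(kE)$ units. Since $A_k(y)\ge B$, contracting its output leaves
$n\le2E/B$ vertices. We finish with the deterministic version of Prim's
algorithm in \cite{ABT04}, which takes $O(n+\sort(E))=O(\sort(E))$
I/Os. The total is $O(k\cdot\sort(E))$, as required.

\subsection{The Recursive Algorithm}

We prove Lemma~\ref{lem:main} by describing a procedure
$\proc{Forest}_k(G,y)$.

\paragraph{Base cases.}
If $n\le B$, scan the edges while maintaining their MSF in cache, and
extract the capped forest from it. This is valid by
Lemma~\ref{lem:capped}(c).

We also define $\proc{Forest}_0$, which ignores $y$ and runs three
Bor\r{u}vka steps. One step on a graph $H$ selects and contracts the
lightest edge at every vertex. These edges are exactly $F_2(H)$. By
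Lemma~\ref{lem:capped}(d), three steps return a set $R$ with
$F_8(G)\subseteq R\subseteq\MSF(G)$.

\paragraph{Scales.}
Now let $k\ge1$ and $n>B$. Define
\[ y_0=1,\qquad y_i=A_{k-1}(y_{i-1}),\qquad s_i=y_i^3. \]
The \emph{scales} are $i=1,\dots,y$, and the required cap is $s_y$.

\paragraph{Batches.}
Let $g=4k^2y$. Sort the edges at each vertex by weight, and cut the
list into \emph{runs} of $g$ consecutive edges; the last run may be
shorter. Order the two endpoints of each edge arbitrarily. An edge has
a position in its run at each endpoint, and this pair of positions is
its \emph{batch}. Note that a run contains at most two edges of any one
batch.

Call the batches $E_1,\dots,E_{g^2}$, in any order, and let
$G_j=E_1\cup\dots\cup E_j$.

\paragraph{Processing a batch.}
Before batch $j$, we know the forest $P=F_{s_y}(G_{j-1})$ and the
thresholds $\tau_{s_i}(\cdot,G_{j-1})$ for all scales $i$. Initially,
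$P$ is empty and all thresholds are infinite.

The \emph{entry scale} of an edge $e\in E_j$ is the least $i$ such that
$e$ is $s_i$-early for $G_{j-1}$. Edges with no entry scale are
discarded. To find all entry scales, sort the $yn$ thresholds and the
$2|E_j|$ edge endpoints together, by vertex and then by weight, and scan
the result. Then sort $E_j$ by entry scale.

Start with an empty \emph{pool} $Q$ and with $T_0=\emptyset$. For
$i=1,\dots,y$:
\begin{enumerate}
\item Add the edges of entry scale $i$ to $Q$. Let
  $H=P\cup T_{i-1}\cup Q$.
\item Compute $R=\proc{Forest}_{k-1}(H/T_{i-1},\,y_{i-1})$.
\item Apply Lemma~\ref{lem:prune} to $T_{i-1}\cup R$ with cap $s_i$. Let
  $T_i$ be the resulting forest, and keep the thresholds.
\item Remove from $Q$ every edge that is $s_i$-early according to these
  thresholds. The other edges of $Q$ \emph{survive} scale $i$.
\end{enumerate}

The next batch uses $P=T_y$. After the last batch, we return $T_y$.
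Correctness follows from:

\begin{claim}
$T_i=F_{s_i}(G_j)$, and step~3 computes $\tau_{s_i}(\cdot,G_j)$.
\end{claim}

\begin{proof}
We use induction on $j$ and then on $i$, noting that
$T_0=F_1(G_j)$.

We first show $F_{s_i}(G_j)\subseteq H$. Let $e\in F_{s_i}(G_j)$. If
$e\in G_{j-1}$, then $e\in P$ by Lemma~\ref{lem:capped}(b). Otherwise
$e\in E_j$. Being $s_i$-early for $G_j$, it is $s_i$-early for
$G_{j-1}$, so it has entered the pool. Either it is still there, or it
was removed at some scale $i'<i$. In the second case it is an
$s_{i'}$-early edge of $\MSF(G_j)$, so it lies in
$T_{i'}\subseteq T_{i-1}$.

Since $H\subseteq G_j$, Lemma~\ref{lem:capped}(c) gives
$F_{s_i}(H)=F_{s_i}(G_j)$ and $F_{s_{i-1}}(H)=T_{i-1}$.

The recursive call returns a set $R$ with
$F_q(H/T_{i-1})\subseteq R\subseteq\MSF(H/T_{i-1})$. Here $q=8$ if
$k=1$, and $q=A_{k-1}(y_{i-1})^3=s_i$ if $k>1$. In both cases
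$s_{i-1}q\ge s_i$. By Lemma~\ref{lem:capped}(d), $T_{i-1}\cup R$ is a
forest that contains $F_{s_i}(G_j)$. It is also contained in $G_j$, so
one more use of Lemma~\ref{lem:capped}(c) proves the claim.
\end{proof}

\subsection{Analysis of the Recursion}

An edge is in the pool at its entry scale, and at most once more for
each scale that it survives. The next claim takes the place of random
sampling.

\begin{claim}\label{clm:survive}
Fix a scale $i$. Over all batches, at most $4m/g+2g^2n$ edges survive
scale $i$.
\end{claim}

\begin{proof}
Suppose $e\in E_j$ survives scale $i$. Then $e$ is $s_i$-early for
$G_{j-1}$ but not for $G_j$. So it has an endpoint $v$ such that $w(e)$
lies in the interval
\[ I_j(v)=\big(\tau_{s_i}(v,G_j),\ \tau_{s_i}(v,G_{j-1})\big]. \]
Charge $e$ to $v$.

Thresholds can only decrease as edges are added, so the $g^2$ intervals
$I_j(v)$ are disjoint. The runs of $v$ span $\lceil\deg(v)/g\rceil$
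disjoint intervals of weights. Two families of $a$ and $b$ disjoint
intervals have at most $a+b-1$ intersecting pairs. Hence at most
$\deg(v)/g+g^2$ pairs consist of a run of $v$ and an interval $I_j(v)$
that meets its span.

Each pair accounts for at most two charged edges, because a run has at
most two edges of $E_j$. Summing over all vertices proves the claim.
\end{proof}

\paragraph{Proof of Lemma~\ref{lem:main}.}
There are $g^2y=16k^4y^3$ recursive calls. Each receives edges from the
pool and at most $n$ edges from $P$. By Claim~\ref{clm:survive}, the
sum of $|Q|+n$ over all calls is at most
\[ m^\star=m+y\Big(\frac{4m}{g}+2g^2n\Big)+g^2yn
   =\Big(1+\frac1{k^2}\Big)m+48k^4y^3n. \]
By Lemma~\ref{lem:capped}(d), the call at scale $i$ has
$n'\le n/s_{i-1}$ vertices. Its parameter is $y'=y_{i-1}$, so
$(y')^3n'\le n$.

We check that all lists have length $O(E)$, as our unit of cost
requires. Going down the recursion, $y^3n$ never increases, and the
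number of edges grows by at most $n$ per level. So every list has length
$O(m+kn+y^3n)=O(E)$, where the parameters are those of the outermost
call.

Outside recursive calls, forming the batches costs $O(m+n)$ units.
Finding the entry scales of batch $j$ costs $O(|E_j|+yn)$, and one scale
costs $O(|Q|+n)$. Since $n>B$, these bounds absorb all rounding to whole
blocks, including the additive $O(B)$ of a call to a base case. The
nonrecursive cost is therefore at most $c'm^\star$, for an absolute
constant $c'\ge1$.

Apart from that additive term, the base cases cost $O(m+n)$ units. So a
bound of the form $\beta_km+\gamma_ky^3n$ holds for $k=0$, with
constants $\beta_0,\gamma_0\ge1$. By induction, level $k$ costs at most
\[ (\beta_{k-1}+c')\,m^\star+16k^4y^3\cdot\gamma_{k-1}n. \]
We may thus take
\[ \beta_k=\Big(1+\frac1{k^2}\Big)(\beta_{k-1}+c'),\qquad
   \gamma_k=16k^4\big(3(\beta_{k-1}+c')+\gamma_{k-1}\big). \]
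The product $\prod_{k\ge1}(1+1/k^2)$ converges, so $\beta_k=O(k)$. It
follows that $k\le\gamma_k\le2^{O(k^2)}$. This proves
Lemma~\ref{lem:main}, and with it Lemma~\ref{lem:dense} and
Theorem~\ref{thm:msf}.

\end{document}
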